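\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathrm{X}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Clus}{\mathit{Clus}}

\begin{document}

\title{Cluster algebras as colimits of their finite restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gratz proved that every rooted cluster algebra is a linear colimit of rooted cluster algebras of finite rank. We give a short proof directly from the definitions. It lists the initial variables in any order, keeps the first $n$, and freezes those with a neighbour further down the list. The only computation needed is one observation on the rows of the exchange matrix. The same proof gives a directed colimit for clusters of any cardinality.
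\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra in the sense of Fomin and Zelevinsky \cite{FZ} is a commutative ring whose generators are produced from an initial seed by repeated mutation. The seed was originally required to be finite, but infinite seeds occur naturally in representation theory, for instance in the work of Holm and J\o rgensen \cite{HJ} and of Hernandez and Leclerc \cite{HL}. Finite and infinite rank can be compared in the category $\Clus$ of Assem, Dupont and Schiffler \cite{ADS}, whose objects are cluster algebras with a chosen initial seed. The basic result is due to Gratz \cite[Theorem~4.6]{Gr}, and we reprove it as Theorem~\ref{T:colimit}.

\begin{theorem*}
In $\Clus$, every rooted cluster algebra with a countable cluster is the colimit of a linear system of rooted cluster algebras of finite rank. For a cluster of arbitrary cardinality, the same holds with a directed system.
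\end{theorem*}

The proof in \cite{Gr} splits the seed into connected components, grows balls around a base point in each component, and interleaves the resulting chains. The maps of the system are shown to be morphisms by a transitivity lemma and by the classification of rooted cluster morphisms without specializations \cite[Section~3.6]{Gr}. That classification, proved by a simultaneous induction on four statements, is the longest part of the argument. Uncountable clusters require a further step.

Later treatments build on this approach or address a different question. Grabowski and Gratz \cite{GG} prove a graded quantum version, again working with connectedness and coproducts. Gratz and Korff \cite{GK} construct filtered colimits in a subcategory of $\Clus$, and deduce their version of the theorem above from \cite{Gr}. Qin \cite[Section~4]{Qin} starts from a given chain of good sub-seeds and studies the union of their cluster algebras.

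Our proof drops the components, the balls, the transitivity lemma and the classification. It does not use the Laurent phenomenon either. We attach a seed $\Sigma_S$ to \emph{every} subset $S$ of the cluster, by freezing the variables of $S$ that have a neighbour outside $S$. Since a mutated row of the exchange matrix depends on only two old rows, mutation in $\Sigma_S$ agrees with mutation in $\Sigma$ (Lemma~\ref{L:rows}). This one lemma supplies the morphisms of the system, shows that the subalgebras exhaust the cluster algebra, and verifies the universal property.

The ingredients are not new. In finite rank, the compatibility of mutation with freezing and restriction is standard \cite[Section~4.2]{FWZ}, and the resulting rooted cluster subalgebras are studied by Chang and Zhu \cite{CZ}. The seeds $\Sigma_S$ are instances of Gratz's subseeds connected only by coefficients, and we glue compatible morphisms as she does. Confining one mutation sequence to the mutated vertices and their neighbours is also a familiar device, see for example \cite[Lemma~B.1]{Fei}. What we contribute is the arrangement in which these elementary facts make up the whole proof. Apart from definitions, that proof consists of Lemma~\ref{L:rows} and the three paragraphs following Theorem~\ref{T:colimit}.

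\section{Rooted cluster algebras}

We follow the conventions of \cite{ADS} and \cite{Gr}, except that clusters need not be countable.

\subsection{Seeds and mutation}

\begin{definition}
A \emph{seed} $\Sigma=(\XX,\ex,B)$ consists of
\begin{itemize}
\item a set $\XX$ of algebraically independent elements over $\QQ$, the \emph{cluster};
\item a subset $\ex\subseteq\XX$ of \emph{exchangeable variables};
\item a skew-symmetrizable integer matrix $B=(b_{vw})_{v,w\in\XX}$ that is \emph{locally finite}, meaning that each row and each column has finite support.
\end{itemize}
The elements of $\XX\setminus\ex$ are called \emph{frozen}, or \emph{coefficients}. We call $w$ a \emph{neighbour} of $v$ if $b_{vw}\neq0$.
\end{definition}

\begin{definition}
For $x\in\ex$, put $\mu_x(y)=y$ for $y\in\XX\setminus\{x\}$ and
\begin{equation}\label{E:exchange}
\mu_x(x)=\frac1x\Bigl(\prod_{w\colon b_{xw}>0}w^{b_{xw}}+\prod_{w\colon b_{xw}<0}w^{-b_{xw}}\Bigr)\in\QQ(\XX).
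\end{equation}
The \emph{mutation of $\Sigma$ at $x$} is the seed with cluster $\mu_x(\XX)$ and exchangeable variables $\mu_x(\ex)$, whose matrix has at $(\mu_x(v),\mu_x(w))$ the entry
\begin{equation}\label{E:matrix}
\begin{cases}
-b_{vw}&\text{if }x\in\{v,w\},\\
b_{vw}+\tfrac12\bigl(|b_{vx}|\,b_{xw}+b_{vx}\,|b_{xw}|\bigr)&\text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

\subsection{Admissible sequences and rooted cluster algebras}

\begin{definition}[{\cite[Definition~1.3]{ADS}}]
A sequence $\bx=(x_1,\dots,x_l)$ with $l\geq0$ is \emph{$\Sigma$-admissible} if for each $j$ there is an $e_j\in\ex$ with
\[
x_j=\mu_{x_{j-1}}\circ\dots\circ\mu_{x_1}(e_j).
\]
As in \cite{GG}, we call $(e_1,\dots,e_l)$ its \emph{index sequence}. For $y\in\XX$ we write $\mu^\Sigma_\bx(y)=\mu_{x_l}\circ\dots\circ\mu_{x_1}(y)$, where the superscript records the seed from which the mutations start.
\end{definition}

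Thus every finite sequence in $\ex$ is the index sequence of exactly one $\Sigma$-admissible sequence.

\begin{definition}[{\cite[Definition~1.4]{ADS}}]
The elements $\mu^\Sigma_\bx(y)$, for $\bx$ admissible and $y\in\XX$, are the \emph{cluster variables}. They generate a unital subring $\A(\Sigma)$ of $\QQ(\XX)$. The pair $(\A(\Sigma),\Sigma)$, also denoted by $\A(\Sigma)$, is a \emph{rooted cluster algebra}. Its \emph{rank} is the cardinality of $\XX$.
\end{definition}

\section{Rooted cluster morphisms and restrictions of seeds}

\subsection{The category of rooted cluster algebras}

\begin{definition}[{\cite[Definition~2.2]{ADS}}]
Let $\Sigma=(\XX,\ex,B)$ and $\Sigma'=(\XX',\ex',B')$ be seeds. A unital ring homomorphism $f\colon\A(\Sigma)\to\A(\Sigma')$ is a \emph{rooted cluster morphism} if it satisfies the following axioms.
\begin{itemize}
\item[CM1] $f(\XX)\subseteq\XX'\cup\ZZ$.
\item[CM2] $f(\ex)\subseteq\ex'\cup\ZZ$.
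\item[CM3] If $\bx$ is $\Sigma$-admissible, $f(\bx)=(f(x_1),\dots,f(x_l))$ is $\Sigma'$-admissible, and $y\in\XX$ satisfies $f(y)\in\XX'$, then
\[
f\bigl(\mu^\Sigma_\bx(y)\bigr)=\mu^{\Sigma'}_{f(\bx)}\bigl(f(y)\bigr).
\]
\end{itemize}
These are the morphisms of the category $\Clus$ of rooted cluster algebras.
\end{definition}

\subsection{Restrictions of seeds}

Fix a seed $\Sigma=(\XX,\ex,B)$.

\begin{definition}
The \emph{restriction} of $\Sigma$ to a subset $S\subseteq\XX$ is the seed
\[
\Sigma_S=\bigl(S,\ex_S,(b_{vw})_{v,w\in S}\bigr),\qquad
\ex_S=\{v\in\ex\cap S\mid b_{vw}=0\text{ for all }w\in\XX\setminus S\}.
\]
We regard $\QQ(S)$ as a subfield of $\QQ(\XX)$.
\end{definition}

For $S\subseteq T\subseteq\XX$ we have $(\Sigma_T)_S=\Sigma_S$, because a row vanishes outside $S$ exactly when it vanishes outside $T$ and on $T\setminus S$.

\begin{example}
Let $\Sigma$ be given by the quiver $v_1\to v_2\to v_3\to\cdots$, with all variables exchangeable, and let $S=\{v_1,\dots,v_n\}$ with $n\geq2$. Then $\ex_S=\{v_1,\dots,v_{n-1}\}$. If $v_n$ were not frozen, its mutation would be $(v_{n-1}+1)/v_n$, whereas in $\Sigma$ it is $(v_{n-1}+v_{n+1})/v_n$.
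\end{example}

The next lemma says that no such discrepancy arises once the boundary is frozen.

\begin{lemma}\label{L:rows}
A finite sequence in $\ex_S$ is the index sequence of the same admissible sequence $\bx$ for $\Sigma_S$ and for $\Sigma$, and $\mu^{\Sigma_S}_\bx(y)=\mu^\Sigma_\bx(y)$ for all $y\in S$.
\end{lemma}

\begin{proof}
Mutate $\Sigma_S$ and $\Sigma$ side by side along the given indices, labelling variables, rows and columns by the initial variables from which they descend. We claim that at every stage
\begin{itemize}
\item[(a)] the two seeds have the same variable at each label in $S$;
\item[(b)] for $v\in\ex_S$, row $v$ of the larger matrix is row $v$ of the smaller one, extended by zeros.
\end{itemize}
Both statements hold initially, and (a) implies the lemma. Suppose that they hold at some stage, and mutate at the label $e\in\ex_S$. By (a) and by (b) for row $e$, formula \eqref{E:exchange} gives the same variable in both seeds, so (a) persists. For $v\in\ex_S$, formula \eqref{E:matrix} computes the new entry at $(v,w)$ from the entries at $(v,w)$, $(v,e)$ and $(e,w)$, which lie in rows $v$ and $e$. If $w\in S$, the result is therefore the same in both matrices. If $w\notin S$, it is zero, since the entries at $(v,w)$ and $(e,w)$ are zero. So (b) persists.
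\end{proof}

\section{Rooted cluster algebras as colimits of their finite restrictions}

\subsection{The colimit theorem}

Let $(C_i)$ be a system of objects of a category, indexed by a directed poset, with transition maps $f_{ij}\colon C_i\to C_j$ for $i\leq j$. A family of morphisms $g_i\colon C_i\to D$ is \emph{compatible} if $g_j\circ f_{ij}=g_i$ for all $i\leq j$. A \emph{colimit} is an object $C$ with a compatible family $f_i\colon C_i\to C$ through which every compatible family factors, by a unique morphism out of $C$. It is \emph{linear} if the poset is totally ordered.

Call a family $\J$ of finite subsets of $\XX$ \emph{cofinal} if every finite subset of $\XX$ lies in a member of $\J$. Such a family is directed under inclusion. The family of all finite subsets is always cofinal. If $\XX=\{v_1,v_2,\dots\}$ is countable, then so is the chain of initial segments $\{v_1,\dots,v_n\}$.

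\begin{theorem}\label{T:colimit}
Let $\Sigma=(\XX,\ex,B)$ be a seed and $\J$ a cofinal family of finite subsets of $\XX$. The rooted cluster algebras $\A(\Sigma_S)$ for $S\in\J$ have finite rank and form a directed system under inclusion, whose colimit in $\Clus$ is $\A(\Sigma)$. In particular, if $\XX$ is countable, then $\A(\Sigma)$ is a linear colimit of rooted cluster algebras of finite rank.
\end{theorem}

\begin{proof}
\emph{The system.} By Lemma~\ref{L:rows}, every $\Sigma_S$-admissible sequence is $\Sigma$-admissible and has the same effect on $S$ in both seeds. Hence $\A(\Sigma_S)\subseteq\A(\Sigma)$, and this inclusion satisfies CM3. It satisfies CM1 and CM2 since $S\subseteq\XX$ and $\ex_S\subseteq\ex$. For $S\subseteq T$, the same statement for the seed $\Sigma_T$ shows that $\A(\Sigma_S)\subseteq\A(\Sigma_T)$ is a rooted cluster morphism. All these maps are inclusions of subrings of $\QQ(\XX)$, so they are compatible.

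\emph{The union.} Let $y\in\XX$, and let $\bx$ be $\Sigma$-admissible with index sequence $(e_1,\dots,e_l)$. By local finiteness, some $S\in\J$ contains $y$, all the $e_j$ and all their neighbours. Then all $e_j$ lie in $\ex_S$, so by Lemma~\ref{L:rows}
\begin{equation}\label{E:finite}
y\in S,\qquad \bx\text{ is $\Sigma_S$-admissible},\qquad \mu^\Sigma_\bx(y)=\mu^{\Sigma_S}_\bx(y).
\end{equation}
Thus the directed union $\bigcup_{S\in\J}\A(\Sigma_S)$ is a subring containing every cluster variable, and so equals $\A(\Sigma)$.

\emph{The universal property.} Let $g_S\colon\A(\Sigma_S)\to\A(\Sigma')$ be a compatible family of rooted cluster morphisms. Since $\A(\Sigma)$ is the directed union, exactly one map $g\colon\A(\Sigma)\to\A(\Sigma')$ extends all the $g_S$, and it is a unital ring homomorphism. Each element of $\XX$ lies in some $S$, and each element of $\ex$ lies in some $\ex_S$, so $g$ inherits CM1 and CM2. Given $\bx$ and $y$ as in CM3 for $g$, choose $S$ satisfying \eqref{E:finite}. Then $g_S(\bx)=g(\bx)$ is $\Sigma'$-admissible and $g_S(y)=g(y)\in\XX'$, so CM3 for $g_S$ gives
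\[
g\bigl(\mu^\Sigma_\bx(y)\bigr)=g_S\bigl(\mu^{\Sigma_S}_\bx(y)\bigr)=\mu^{\Sigma'}_{g(\bx)}\bigl(g(y)\bigr).
\]
Hence $g$ is a rooted cluster morphism.
\end{proof}

\begin{remark}
Nothing was assumed about the $g_S$ beyond CM1--CM3, so they may specialize variables to any integers, including $0$. If $\XX$ is countable, then all seeds in the system and its colimit are countable. The theorem therefore also holds in the full subcategory of countable seeds used in \cite{Gr}.
\end{remark}

\begin{remark}
For uncountable clusters, \cite[Remark~4.8]{Gr} proceeds by viewing a disjoint union of seeds as a coproduct. With CM3 as stated, this step needs care. The seed $\Theta=(\{x_1,x_2\},\{x_1,x_2\},0)$ is the disjoint union of two copies of $\Sigma=(\{x\},\{x\},0)$. A map $\A(\Theta)\to\A(\Sigma)$ that is the identity on both copies sends $x_1$ and $x_2$ to $x$, and CM3 for $\bx=(x_1)$ and $y=x_2$ would force $x=2/x$. So the disjoint union, with its inclusions, is not a coproduct here. The countable case in \cite{Gr} needs only the disjoint union itself and is unaffected. Theorem~\ref{T:colimit} avoids the issue in all cardinalities.
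\end{remark}

\subsection{Positivity in infinite rank}

Gratz applied her theorem to positivity, and the application carries over. For a seed with finite cluster, every cluster variable is a Laurent polynomial in that cluster with nonnegative integer coefficients. This was proved by Lee and Schiffler \cite{LS} for skew-symmetric matrices, and by Gross, Hacking, Keel and Kontsevich \cite[Theorem~4.10]{GHKK} for skew-symmetrizable ones.

\begin{corollary}[{cf.\ \cite[Section~4.3]{Gr}}]
For a seed $\Sigma=(\XX,\ex,B)$ of any rank, every cluster variable of $\A(\Sigma)$ is a Laurent polynomial in $\XX$ with nonnegative integer coefficients.
\end{corollary}

\begin{proof}
By \eqref{E:finite}, it is a cluster variable of $\A(\Sigma_S)$ for some finite $S\subseteq\XX$, and the result in finite rank applies.
\end{proof}

\end{document}
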